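# A computer-free proof of the invertibility of a linearized Boussinesq flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The blow-up construction of Elgindi and Pasqualotto for the Boussinesq and 3d Euler equations has one computer-assisted step: showing that an integro-differential operator $\mathscr L_0$ has trivial kernel. We prove this by hand. We write the angular profile as an average of dilates of one rational function. One $L^2$ estimate then reduces the problem to finding the minimum of $0.64y^5-0.8y$.

## 1. Introduction

### The theorem

For functions of $\theta\in[0,\pi/2]$ put
$$
T=2\sin(2\theta)\partial_\theta,\qquad \varphi=\cos^2\theta,\qquad \langle f\rangle=\frac2\pi\int_0^{\pi/2}f\,d\theta,\qquad Kf=\varphi\,(f-\langle f\rangle).
$$
The angular operator of [1, 2] acts on pairs $f=(f_1,f_2)$ by
$$
Lf=\big((T+6)f_1-f_2,\ \ (T+9)f_2-130Kf_1\big).
$$
The profile $\Gamma^*$ is the bounded solution of $L\Gamma^*=0$, $\langle\Gamma_1^*\rangle=2$, that is smooth on $[0,\pi/2)$ and even at $\theta=0$. Its existence and uniqueness are reproved below. For a sign $\sigma=\pm1$, set
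$$
F^*=\tfrac12\big((T+5)\Gamma_1^*,\ (T+8)\Gamma_2^*\big),\qquad \mathcal L_\sigma f=Lf+\tfrac\sigma2\,\Gamma^*\langle f_1\rangle,
$$
$$
\mathscr L_0q=z\partial_zq+\frac{\mathcal L_\sigma q}{1+z}+\frac{F^*}2\int_z^\infty\frac{\langle q_1\rangle(y)}{(1+y)^2}\,dy .
$$

**Theorem 1.** *Let $\sigma=\pm1$. Let $q=(q_1,q_2)$ be bounded, $C^1$ on $[0,\infty)\times[0,\pi/2]$ and $C^2$ on $[0,\infty)\times[0,\pi/2)$, with $\partial_\theta q(z,0)=0$. If $\mathscr L_0q=0$, then $q=0$.*

This is the main theorem of [2] (Theorem 1.3 there), with $C^1$ in place of $C^{1,\beta}$. Two points in the statement need comment.

* **The sign.** The definition printed in [2] has $\sigma=-1$. The proof there treats $\sigma=+1$: it uses accretivity and the Laplace multiplier $\xi/(1+\xi)$, whereas $\mathcal L_-\Gamma^*=-\Gamma^*$. We prove both cases.
* **The symmetry.** The angular unknowns of [1] are even at $\theta=0$. In [2] this convention is tacit; it is used whenever $(f-f(0))/\tan^2\theta$ is integrated. We keep only its consequence $\partial_\theta q(z,0)=0$. The appendix shows that the statement is false without this condition, for either sign.

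In [2, §1.2] an explicit change of unknowns turns this theorem into the statement used in [1]: the linearized operator $\mathfrak L$ has a one-dimensional kernel, which meets its range trivially. That deduction uses no computer, and we leave it unchanged.

### Previous work

Elgindi and Pasqualotto reduce Theorem 1 to the positivity of
$$
\Upsilon(t)=\big\langle (e^{-t\mathcal L_+}F^*)_1\big\rangle,\qquad t\ge0 .
$$
Their proof of positivity [2] uses a Volterra equation, series expansions with up to 5000 terms, a rigorous evaluation of a Laplace transform, and Picard iterates checked on a grid. It is carried out in seven MATLAB files. In the introduction of [1] they report analytic arguments for $t\le\frac14$ and $t\ge5$, and write that "it would be interesting to find a simple analytical proof". I know of no other proof.

### What is new

We give such a proof, with one argument covering all times.

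**Theorem 2.** *$\Upsilon(t)\ge e^{-t}/30$ for all $t\ge0$.*

Four ideas come from [1, 2]: the criterion $\Upsilon>0$, the invariant $\mathcal I$, division by $\tan^2\theta$, and subtraction of $\frac{237}{46}\Gamma^*$ from $F^*$. Those papers also prove decay estimates for the angular flow, in $L^2$-based spaces and in $L^\infty$.

The new ingredients are a closed formula for the profile (Lemma 4) and its combination with a short energy estimate (Lemma 3). Together they give constants good enough to start at $t=0$. No result of [1, 2] is used in the proofs. From semigroup theory we need only Duhamel's formula and the fact that a bounded perturbation of a skew-adjoint operator generates a $C_0$ group [3]. We may assume that all functions are real.

## 2. Coordinates and an energy estimate

Let $\gamma=\tan\theta$. Then $T=4\gamma\partial_\gamma$, $\varphi=(1+\gamma^2)^{-1}$, and $\langle f\rangle=\frac2\pi\int_0^\infty f\varphi\,d\gamma$. On $L^2=L^2((0,\infty),d\gamma)$ use the norm
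$$
\|g\|^2=\frac4\pi\int_0^\infty g^2\,d\gamma .
$$
The operator $S=T+2$, with domain $\{g\in L^2:Tg\in L^2\}$, generates the unitary dilations and is skew-adjoint. Moreover,
$$
\|\varphi\|=1,\qquad |\langle g\rangle|\le\tfrac12\|g\|,\qquad \|Kg\|\le\|g\|. \tag{1}
$$
The second bound is Cauchy–Schwarz. The third follows from $\|Kg\|^2\le2\langle(g-\langle g\rangle)^2\rangle\le2\langle g^2\rangle\le\|g\|^2$.

Call $f$ *flat* if it is bounded and continuous on $[0,\infty)$ and $f=f(0)+O(\gamma^2)$. Call $f$ *admissible* if it is $C^1$ and both $f$ and $Tf$ are flat. For flat $f$ put
$$
Rf=\frac{f(0)-f}{\gamma^2}=O(\varphi),\qquad If=\frac2\pi\int_0^\infty Rf\,d\gamma .
$$
Substituting $f=f(0)-\gamma^2Rf$ and using $\gamma^2\varphi=1-\varphi$, we find for admissible $f$ that
$$
(Kf)(0)=f(0)-\langle f\rangle=If-\langle Rf\rangle,\qquad RKf=KRf+\varphi\,If,\qquad RTf=(S+6)Rf. \tag{2}
$$
For $g=Rf$ we have $\int Kg\,d\gamma=0$ and $\int Sg\,d\gamma=-2\int g\,d\gamma$. Integrating the last two identities in (2) therefore gives
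$$
IKf=If,\qquad ITf=4If. \tag{3}
$$

A flat pair $f$ is determined by its coordinates
$$
[f]=(If,\ Rf,\ f(0))\ \in\ X:=\mathbb R^2\times(L^2)^2\times\mathbb R^2 .
$$
Write a general element of $X$ as $(J,G,a)$. Define three bounded functionals on $X$:
$$
b=J_1-\langle G_1\rangle,\qquad \ell=a_1-b,\qquad \mathcal I=13J_1+J_2 .
$$
By (2) and (3), admissible pairs satisfy $\ell[f]=\langle f_1\rangle$ and $[Lf]=A[f]$, where $A$ is the operator for which $W'+AW=0$ reads
$$
\begin{aligned}
J_1'+10J_1&=J_2, & J_2'+13J_2&=130J_1,\\
G_1'+(S+12)G_1&=G_2,\qquad & G_2'+(S+15)G_2&=130(KG_1+J_1\varphi),\\
a_1'+6a_1&=a_2, & a_2'+9a_2&=130\,b .
\end{aligned}\tag{4}
$$
The operator $A$ is skew-adjoint plus bounded, so $e^{-tA}$ is defined on $X$. The first line of (4) shows that $\mathcal IA=0$.

**Lemma 3.** *Let $\mathcal IW_0=0$, let $(J,G,a)(t)=e^{-tA}W_0$, and put $N=13\|G_1\|+\|G_2\|$. Then $J_1(t)=J_1(0)e^{-23t}$, and*
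$$
N(t)\le\Big(N(0)+\frac{130}{21}|J_1(0)|\Big)e^{-2t},
$$
$$
\|G_1(t)\|\le e^{-25t}\|G_1(0)\|+\int_0^te^{-25(t-s)}N(s)\,ds .
$$
*Consequently $\|e^{-tA}W_0\|_X\le Ce^{-2t}\|W_0\|_X$.*

*Proof.* Since $\mathcal I$ is conserved, $J_2=-13J_1$, and so $J_1'=-23J_1$. By density we may take $W_0$ in the domain of $A$. Skew-adjointness of $S$ and (1) give, for almost every $t$,
$$
\|G_1\|'\le-12\|G_1\|+\|G_2\|,\qquad \|G_2\|'\le-15\|G_2\|+130\|G_1\|+130|J_1| .
$$
Hence $N'+2N\le130|J_1|$ and $\|G_1\|'+25\|G_1\|\le N$. Integrating gives the two bounds. The last line of (4) then gives the decay of $a$. ∎

## 3. The profile

Let $\rho\in(0,1)$ be the product of independent random variables with laws $\mathrm{Beta}(\frac98,\frac38)$ and $\mathrm{Beta}(\frac74,\frac{13}8)$. For $\mathrm{Beta}(u,v)$, the ratio of the $(n+1)$-st moment to the $n$-th is $(n+u)/(n+u+v)$. Thus
$$
\frac{\mathbb E\rho^{n+1}}{\mathbb E\rho^n}=\frac{(8n+9)(8n+14)}{(8n+12)(8n+27)},\qquad \mathbb E\rho=\frac7{18}. \tag{5}
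$$
Define
$$
\Gamma_2(\gamma)=\tfrac32\,(T+4)\,\mathbb E\,\varphi(\sqrt\rho\,\gamma),\qquad \Gamma_1(\gamma)=\int_0^\infty e^{-6t}\,\Gamma_2(e^{-4t}\gamma)\,dt .
$$
Then $(T+6)\Gamma_1=\Gamma_2$ and $\Gamma(0)=(1,6)$.

We have $T\varphi=8\varphi^2-8\varphi$. So each $T^k\Gamma_i$ is an average of functions $p(\varphi(r\gamma))$, with $p$ a fixed polynomial and $0<r\le1$. It is therefore even, real analytic and flat. Since $R$ maps $\varphi(\sqrt\rho\,\gamma)$ to $\rho\,\varphi(\sqrt\rho\,\gamma)$, (2) and (3) give
$$
(S+12)R\Gamma_1=R\Gamma_2=\tfrac32(S+10)\,\mathbb E\big[\rho\,\varphi(\sqrt\rho\,\gamma)\big],\qquad 10\,I\Gamma_1=I\Gamma_2=12\,\mathbb E\sqrt\rho . \tag{6}
$$
In particular $\mathcal I[\Gamma]>0$.

**Lemma 4.** *We have $L\Gamma=0$ and $\langle\Gamma_1\rangle=\frac{38}{65}$. Every flat $C^1$ solution of $Lf=0$ is a multiple of $\Gamma$. Hence $\Gamma^*=\frac{65}{19}\Gamma$.*

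*Proof.* For $\gamma<1$ we have
$$
\Gamma_1=\sum_{n\ge0}c_n(-\gamma^2)^n,\qquad c_n=\frac32\cdot\frac{8n+4}{8n+6}\,\mathbb E\rho^n .
$$
Let $p_n=(8n+6)(8n+9)$, the eigenvalue of $(T+6)(T+9)$ on $\gamma^{2n}$. Then $p_{n+1}-130=(8n+4)(8n+27)$, so (5) says that $(p_{n+1}-130)c_{n+1}=p_nc_n$. Also $(p_0-130)c_0=-76$. Therefore
$$
(1+\gamma^2)(T+9)\Gamma_2=130\,\Gamma_1-76
$$
for $\gamma<1$, and for all $\gamma$ by analyticity. This means that
$$
L\Gamma=\big(0,\ (130\langle\Gamma_1\rangle-76)\varphi\big).
$$
Since $\mathcal I[L\Gamma]=0$ and $I\varphi=1$, we get $130\langle\Gamma_1\rangle=76$ and $L\Gamma=0$.

A flat $C^1$ solution $f$ is admissible, by the equation. Subtract a multiple of $\Gamma$ so that $\mathcal I[f]=0$. Then $[f]=e^{-tA}[f]\to0$ by Lemma 3, so $f=0$. ∎

The following bound is the only estimate on the profile that we need.

**Lemma 5.** *For real $\mu$,*
$$
\|(\tfrac12S+\mu)R\Gamma_2\|\le\tfrac32\,\mathbb E\rho^{3/4}\,\sqrt{104\mu^2+120}.
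$$

*Proof.* The functions $e_k=\cos\theta\cos k\theta$, $k=1,3,5$, are orthonormal in $L^2$. We have
$$
\varphi=e_1,\qquad S\varphi=8\varphi^2-6\varphi=2e_3,\qquad S^2\varphi=128\varphi^3-160\varphi^2+36\varphi=8e_5-4e_1 .
$$
So the function
$$
h=(\tfrac12S+\mu)(S+10)\varphi=(10\mu-2)e_1+(2\mu+10)e_3+4e_5
$$
has $\|h\|^2=104\mu^2+120$. Since $S$ commutes with dilations, (6) gives $(\frac12S+\mu)R\Gamma_2=\frac32\mathbb E[\rho\,h(\sqrt\rho\,\gamma)]$. Now apply Minkowski's inequality and $\|h(\sqrt\rho\,\cdot)\|=\rho^{-1/4}\|h\|$. ∎

## 4. Proof of Theorem 2

Put $P=[\Gamma^*/2]$, so that $AP=0$, $\ell P=1$ and $\mathcal IP>0$. In our coordinates $\mathcal L_+$ is the operator $B=A+P\ell$, and $\Upsilon(t)=\ell\,e^{-tB}[F^*]$.

Every $U\in X$ has the form $U=\lambda_0P-W_0$ with $\mathcal IW_0=0$. Put $w(t)=\ell\,e^{-tA}W_0$. Substitution in the equation shows that
$$
e^{-tB}U=\lambda(t)P-e^{-tA}W_0,\qquad\text{where }\lambda'+\lambda=w,\quad\lambda(0)=\lambda_0 .
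$$
By Lemma 3 it follows that
$$
\|e^{-tB}\|\le Ce^{-t},\qquad \ell\,e^{-tB}U=-\lambda'(t)=e^{-t}\Big(\lambda_0+\int_0^te^sw(s)\,ds-e^tw(t)\Big). \tag{7}
$$
We apply this to $U=[F]$, where $F=\frac12((T+5)\Gamma_1,(T+8)\Gamma_2)=\frac{19}{65}F^*$.

**Step 1: the initial data.** Let $c=\frac{237}{46}$ and
$$
W_0=[c\Gamma-F]=\Big[\Big(\big(\tfrac{61}{23}-\tfrac12T\big)\Gamma_1,\ \big(\tfrac{53}{46}-\tfrac12T\big)\Gamma_2\Big)\Big].
$$
Write $(J,G,a)(t)=e^{-tA}W_0$ and $j=\frac{18}{23}\mathbb E\sqrt\rho$. By (2), (3) and (6),
$$
J(0)=(j,-13j),\qquad a(0)=\big(\tfrac{61}{23},\tfrac{159}{23}\big),
$$
$$
(S+12)G_1(0)=-\big(\tfrac12S+\tfrac8{23}\big)R\Gamma_2,\qquad G_2(0)=-\big(\tfrac12S+\tfrac{85}{46}\big)R\Gamma_2 .
$$
In particular $\mathcal IW_0=0$, and $\lambda_0=\frac{237}{46}\cdot\frac{38}{65}>3$.

The number $104\mu^2+120$ is less than $12^2$ for $\mu=\frac8{23}$, and less than $22^2$ for $\mu=\frac{85}{46}$. Also $\|(S+12)g\|\ge12\|g\|$, because $S$ is skew-adjoint. Lemma 5 therefore gives
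$$
\|G_1(0)\|\le\tfrac32\,\mathbb E\rho^{3/4},\qquad \|G_2(0)\|\le33\,\mathbb E\rho^{3/4}.
$$
By Jensen's inequality, $\mathbb E\rho^{3/4}\le(7/18)^{3/4}<\frac12$ and $j\le\sqrt{126}/23$. Using also $\rho^{3/4}\le\sqrt\rho$ and $\frac34<\frac{18}{23}$, we obtain
$$
\tfrac12\|G_1(0)\|\le j<\tfrac12,\qquad N(0)\le\tfrac{105}4 .
$$

**Step 2: bounds for $w=a_1-b$.** Let $\delta=0.64$. Since $\frac{105}4+\frac{65}{21}<29.44=46\delta$, Lemma 3 gives $N\le46\delta e^{-2t}$, and then
$$
|\langle G_1\rangle|\le\tfrac12\|G_1\|\le je^{-25t}+\delta(e^{-2t}-e^{-25t}).
$$
Since $b=je^{-23t}-\langle G_1\rangle$ and $0<j<\frac12<\delta$, this yields
$$
-\delta(e^{-2t}-e^{-25t})\ \le\ b\ \le\ \delta e^{-2t}+\tfrac12e^{-23t}. \tag{8}
$$
The right side also bounds $|b|$. Integrating the last line of (4), we get first
$$
|a_2|\le\Big(\frac{159}{23}+\frac{65}{14}\Big)e^{-9t}+\frac{130\delta}7\,(e^{-2t}-e^{-9t})\le12e^{-2t},
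$$
because both coefficients are less than $12$, and then
$$
\big|a_1-\tfrac{61}{23}e^{-6t}\big|\le3(e^{-2t}-e^{-6t}).
$$
Together with (8), this gives
$$
-(3+\delta)e^{-2t}+\tfrac{130}{23}e^{-6t}-\tfrac12e^{-23t}\ \le\ w\ \le\ (3+\delta)e^{-2t}-\tfrac8{23}e^{-6t}-\delta e^{-25t}. \tag{9}
$$

**Step 3: conclusion.** In (7), use the lower bound of (9) in the integral and the upper bound in the last term. With $y=e^{-5t}\in(0,1]$,
$$
\begin{aligned}
\tfrac{19}{65}\,e^t\,\Upsilon(t)
&\ge3-(3+\delta)(1-e^{-t})+\tfrac{26}{23}(1-y)-\tfrac1{44}-(3+\delta)e^{-t}+\tfrac8{23}y+\delta e^{-24t}\\
&=\big(\tfrac{26}{23}-\tfrac1{44}-\delta\big)-\tfrac{18}{23}y+\delta e^{-24t}\\
&\ge0.467-0.8\,y+0.64\,y^5 .
\end{aligned}
$$
For $y\ge0$, the minimum of $0.64y^5-0.8y$ is attained at $y=1/\sqrt2$ and equals $-0.64/\sqrt2>-0.453$. Hence $e^t\Upsilon(t)\ge\frac{65}{19}\cdot0.014>\frac1{30}$. ∎

Integrating (7) over $t$ also gives
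$$
\int_0^\infty\Upsilon\,dt=\tfrac{65}{19}\lambda_0=2c. \tag{10}
$$

## 5. Proof of Theorem 1

Use the variable $x=z/(1+z)=e^\tau$, and put
$$
Q=\langle q_1\rangle,\qquad M(x)=\frac1{1-x}\int_x^1Q .
$$
Both functions are bounded and $C^1$ on $[0,1)$. After multiplication by $1+z$, the equation $\mathscr L_0q=0$ becomes
$$
\partial_\tau q+\mathcal L_+q=-\tfrac12MF^*+\tfrac{1-\sigma}2\,Q\,\Gamma^* . \tag{11}
$$

By the hypotheses, $q$ and $Tq$ are flat, uniformly for bounded $z$. By (11), so is $\partial_\tau q$. Dominated convergence shows that $[q]$ is a classical solution in $X$ of
$$
\partial_\tau[q]+B[q]=-\tfrac12M[F^*]+(1-\sigma)QP,
$$
and it is bounded as $\tau\to-\infty$. Since $\|e^{-tB}\|\le Ce^{-t}$ and $BP=P$, Duhamel's formula from $\tau=-\infty$ gives
$$
[q](x)=\int_0^\infty\Big(-\tfrac12M(xe^{-t})\,e^{-tB}[F^*]+(1-\sigma)\,Q(xe^{-t})\,e^{-t}P\Big)\,dt .
$$
It therefore suffices to show that $Q=0$. Applying $\ell$, we obtain
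$$
Q(x)-\frac{1-\sigma}x\int_0^xQ=-\frac12\int_0^\infty\Upsilon(t)\,M(xe^{-t})\,dt . \tag{12}
$$

Let $Y(x)=x^{\sigma-1}\int_x^1Q$. We claim that $Y$ extends continuously to $[0,1]$. For $\sigma=+1$ this is clear.

For $\sigma=-1$, the left side of (12) is $-Q(0)+o(x)$ as $x\to0$. Comparing the terms of order $1$ and $x$, and using (10) and $\Upsilon>0$, gives $Q(0)=cM(0)$ and $M'(0)=0$. But $Q=M-(1-x)M'$, so also $Q(0)=M(0)$. Since $c\ne1$, both $Q(0)$ and $M(0)=\int_0^1Q$ vanish. Hence $Y=-x^{-2}\int_0^xQ$, which tends to $-Q'(0)/2$. This proves the claim.

For either sign, (12) now reads
$$
Y'(x)=\frac12\int_0^\infty e^{(\sigma-1)t}\,\Upsilon(t)\,\frac{Y(xe^{-t})}{1-xe^{-t}}\,dt\quad(0<x<1),\qquad Y(1)=0 .
$$
If $Y(0)>0$, then Theorem 2 gives $Y'\ge0$ up to the first zero of $Y$, which is impossible. The same argument applies to $-Y$, so $Y(0)=0$. Finally,
$$
|Y'(x)|\le\frac{C}{1-x}\max_{[0,x]}|Y|,
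$$
and Gronwall's inequality gives $Y=0$. Hence $Q=0$ and $q=0$. ∎

**Remark.** For $\sigma=+1$, the same proof works with any positive constant in place of the factor $\frac12$ multiplying $F^*$ in $\mathscr L_0$.

## Appendix. The symmetry condition is necessary

This appendix is not used above.

**Proposition 6.** *For either sign, $\mathscr L_0q=0$ has a nonzero solution that is independent of $z$, analytic on $[0,\pi/2)$, and $C^{1,\beta}$ on $[0,\pi/2]$ for every $\beta<\frac12$. By Theorem 1, it has $\partial_\theta q(0)\ne0$.*

*Proof.* We use two classical facts about systems $sZ'=C(s)Z$ with $C$ analytic at $s=0$ [4, Chapter 4]. Formal power series solutions converge. Every solution is a finite sum of analytic functions multiplied by $s^\alpha(\log s)^m$, with $\alpha$ an eigenvalue of $C(0)$.

For $q=q(\gamma)$, the equation is
$$
Tq+\begin{pmatrix}6&-1\\-130\varphi&9\end{pmatrix}q=-Q\,\Big(\tfrac12(\sigma\Gamma^*+F^*)+(0,130\varphi)\Big), \tag{13}
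$$
together with $Q=\langle q_1\rangle$. First regard $Q$ as a free constant, and solve (13) by a power series in $\gamma$. The linear system for the $n$-th coefficient has determinant $(4n-4)(4n+19)$. This vanishes only for $n=1$, where the system is homogeneous because $\varphi$, $\Gamma^*$ and $F^*$ are even.

So the pairs $(q,Q)$ solving (13), with $q$ analytic on $[0,\infty)$, form a two-dimensional space.

Near $\theta=\pi/2$ put $s=\cot\theta$, so that $T=-4s\partial_s$ and $\varphi=s^2/(1+s^2)$. Use $L\Gamma^*=0$ to eliminate the derivatives in $F^*$. Then $Z=(q,\Gamma^*,s^2)$ solves a system of the above type, and $C(0)$ is triangular with eigenvalues $\frac32,\frac94,\frac32,\frac94,2$. Hence $q\in C^{1,\beta}([0,\pi/2])$ for every $\beta<\frac12$.

The single linear condition $Q=\langle q_1\rangle$ leaves a nonzero pair $(q,Q)$. Its component $q$ is nonzero, since $q=0$ would force $Q=0$. ∎
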